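# Cloaking by anomalous localized resonance in three dimensions: the homogeneous half-ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** No bounded three-dimensional body of constant permittivity $-1+i\delta$ was known to exhibit cloaking by anomalous localized resonance. We prove that the half-ball does. Its cloaking region is its mirror image in the flat face, and we find the exact blow-up exponent at every point of that region. We also prove that the same body, with $\varepsilon=\mu=-1+i\delta$, cloaks dipoles for the full Maxwell equations at every frequency.

## 1. The problem and the results

Let $\Omega\subset\mathbb R^3$ be bounded and $0<\delta<1$. Put $\varepsilon_\delta=-1+i\delta$ in $\Omega$ and $\varepsilon_\delta=1$ outside. For a source $f$ compactly supported outside $\overline\Omega$, consider
$$-\operatorname{div}(\varepsilon_\delta\nabla u_\delta)=f,\qquad u_\delta\to0\ \text{ at infinity},\qquad \mathcal E_\delta=\delta\int_\Omega|\nabla u_\delta|^2 .$$
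*Cloaking by anomalous localized resonance* (CALR) occurs if $\mathcal E_\delta\to\infty$ as $\delta\to0$ while $u_\delta$ stays bounded outside a fixed ball [2]. A source normalized to dissipate unit power then becomes invisible.

### Previous results

Milton and Nicorovici [14] discovered CALR for planar annuli and infinite slabs. The planar theory was developed in [2, 5, 12]. For bounded bodies in three dimensions the following was known.

- CALR does not occur for concentric balls [3], or for smooth strictly convex bodies with injective Neumann–Poincaré (NP) operator [6]. A similar obstruction holds at nonzero frequency [10].
- If the boundary has a flat piece, the $H^1$ norm of the field is unbounded for some sources [10]. This is weaker than $\mathcal E_\delta\to\infty$, and gives no localization.
- CALR can be obtained by changing the problem. One can use spatially varying coefficients [4, 15], also for Maxwell's equations [16], or retune the real part of the permittivity as $\delta\to0$ [13].

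Fukushima and Kang [9] summarize the situation: "Not a single three-dimensional domain where CALR occurs has been discovered." We exhibit one.

### New results

Write $x=(x',x_3)$. Let $B$ be the open unit ball and $S=\partial B$. From now on
$$\Omega=B\cap\{x_3<0\},\quad B^+=B\cap\{x_3>0\},\quad F=B\cap\{x_3=0\},\quad \Gamma=S\cap\{x_3=0\}.$$
For $x\notin\Gamma$ define $\rho>0$, $\varphi\in(-\pi,\pi]$ and $\theta$ by
$$\rho(x)e^{i\varphi(x)}=1-|x|^2+2ix_3,\qquad \theta(x)=|\varphi(x)|/\pi .$$
Thus $0<\theta<\frac12$ in $B^+$, and $\theta>\frac12$ for $|x|>1$.

Let $N_f=f*(4\pi|x|)^{-1}$. A *multipole at $z$* is a distribution $f$ supported at $z$ with $N_f\not\equiv0$ off $z$. Point charges and dipoles are examples.

**Theorem 1.** Let $f$ be a multipole at $z\in B^+$. Then CALR occurs. More precisely, as $\delta\to0$:

(a) $\mathcal E_\delta=\delta^{\,2\theta(z)-1+o(1)}\to\infty$.

(b) $u_\delta$ converges locally uniformly in $\{\theta>1-\theta(z)\}$. It converges uniformly on $|x|\ge a$ for every $a>\cot(\pi\theta(z)/2)$.

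(c) $u_\delta/\sqrt{\mathcal E_\delta}\to0$ uniformly on $|x|\ge a$ for every $a>1$.

In contrast, $\mathcal E_\delta\to0$ for every distribution $f$ compactly supported in $\{|x|>1\}$.

For example, at $z=(0,0,s)$ the exponent in (a) is $\frac4\pi\arctan s-1$, and the critical radius in (b) is $1/s$.

Passive particles are cloaked too. Define the dipole $f_p$ by $\langle f_p,v\rangle=p\cdot\nabla v(z)$, $p\in\mathbb C^3$. A point particle at $z$ with invertible polarizability matrix $\alpha$ acts as the source $f_p$ with $p=-\alpha\nabla(u-N_{f_p})(z)$, where $u$ is the total potential.

**Corollary 2.** Place such a particle at $z\in B^+$, and probe it with a fixed source compactly supported in $U=\{\theta>1-\theta(z)\}$. For small $\delta$ the moment $p$ is uniquely determined, and $|p|\le\delta^{1-2\theta(z)+o(1)}$. The change in potential caused by the particle tends to zero locally uniformly in $U$.

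**Theorem 3.** Let $\omega>0$, $p\in\mathbb C^3\setminus\{0\}$ and $0<z_3\le(1-|z'|)/4$. The system
$$\operatorname{curl}E=i\omega\varepsilon_\delta H,\qquad \operatorname{curl}H=-i\omega\varepsilon_\delta E+p\,\delta_z$$
has a unique outgoing solution. There are $\sigma,a,C>0$ such that, for all small $\delta$,
$$\delta\int_\Omega(|E|^2+|H|^2)\ge\delta^{-\sigma},\qquad |E(x)|+|H(x)|\le C/|x|\quad\text{for }|x|\ge a .$$

The half-ball is convex and Lipschitz. We do not decide whether an example with smooth boundary exists, or what happens for sources on $S$ itself.

### Method

We follow the modal scheme that Chen, Gao and Liu [7] use for a metamaterial ball. They expand the field in NP modes and control the resonant denominators by bounding modal coefficients by powers of the eigenvalues; see also [2, 5, 6].

On the half-ball we find a fractional law: modes with spectral parameter at most $t$ have size at most about $t^{\theta(x)}$ at $x$, and this is sharp in $B^+$. The proof uses the explicit spectrum of the sphere. The gap between its exterior and interior Dirichlet-to-Neumann eigenvalues, $\ell+1$ and $\ell$, prevents CALR on the ball. Here that gap localizes the resonance created by the flat face.

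Lower bounds by test fields go back to [12], and the use of reflections with three-spheres inequalities to Nguyen [15, 16]. The argument for Corollary 2 follows [14].

Constants below never depend on $\delta$ or $t$.

## 2. The spectral representation

Let $\mathcal H=\dot H^1(\mathbb R^3)$, with $(u,v)=\int\nabla u\cdot\nabla\bar v$ and norm $\|\cdot\|$. Define a self-adjoint contraction $A$ by
$$(Au,v)=\int_{\mathbb R^3\setminus\Omega}\nabla u\cdot\nabla\bar v-\int_\Omega\nabla u\cdot\nabla\bar v .$$
Let $\mathcal H_0$ be the subspace of functions harmonic off $\partial\Omega$. Its orthogonal complement is $\dot H^1_0(\Omega)\oplus\dot H^1_0(\mathbb R^3\setminus\overline\Omega)$, and $A$ equals $-1$ and $+1$ on these two summands. So $\mathcal H_0$ is invariant. On $\mathcal H_0$, the operator $A$ is twice the NP operator, up to a sign convention [11].

Convolving $f$ with a radial mollifier of small support changes neither $u_\delta-N_f$ nor $\mathcal E_\delta$. It also preserves the action of $f$ on harmonic functions. In Hilbert space formulas we assume this has been done, so that $N_f,u_\delta\in\mathcal H$. The equation becomes
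$$m_\delta(A)u_\delta=N_f,\qquad m_\delta(\lambda)=\lambda+\tfrac{i\delta}2(1-\lambda),$$
and $|m_\delta(\lambda)|\ge(|\lambda|+\delta)/5$ on $[-1,1]$.

Let $g$ be the projection of $N_f$ onto $\mathcal H_0$. Since $N_f$ is harmonic in $\Omega$ and $m_\delta(1)=1$,
$$u_\delta-N_f=(m_\delta(A)^{-1}-1)g,\qquad
\mathcal E_\delta=-\operatorname{Im}(m_\delta(A)^{-1}g,g)\le\delta\|m_\delta(A)^{-1}g\|^2. \tag{1}$$

Theorem 1 will follow from two estimates, proved in Sections 4 and 5.

**Proposition 4.** Let $K\subset\mathbb R^3\setminus\overline\Omega$ be compact and $0<\gamma<\min_K\theta$. If $0<t\le1$, $v\in\mathcal H_0$, $\|v\|\le1$ and $\|Av\|\le t$, then $\sup_K|v|\le Ct^\gamma$.

**Proposition 5.** Let $f$ be a multipole at $z\in B^+$ and let $\eta>0$. Then $\mathcal E_\delta\ge c\,\delta^{2\theta(z)-1+\eta}$ for small $\delta$. The bound is uniform over the dipoles $f_p$ with $|p|=1$.

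**Proof of Theorem 1.** Let $P_t=\mathbf 1_{[-t,t]}(A)$. For $x\notin\overline\Omega$, let $k_x\in\mathcal H_0$ represent evaluation at $x$. For $v\in\mathcal H_0$ we have $(g,v)=\langle f,\bar v\rangle$. Apply Proposition 4 and interior derivative estimates to unit vectors of $P_t\mathcal H_0$. This gives
$$\|P_tg\|\le Ct^\gamma,\qquad \|P_tk_x\|\le Ct^{\gamma'}$$
for $0<\gamma<\min_{\operatorname{supp}f}\theta$ and $0<\gamma'<\theta(x)$, locally uniformly in $x$. Here $\operatorname{supp}f$ refers to the original source.

In particular $g\perp\ker A$. Splitting the spectrum into the sets $2^{-j-1}<|\lambda|\le2^{-j}$ in (1), we get
$$\mathcal E_\delta\le C\delta\sum_{j\ge0}\frac{2^{-2j\gamma}}{(2^{-j}+\delta)^2}\le C\delta^{2\gamma-1}, \tag{2}$$
$$|(u_\delta-N_f)(x)|\le C\sum_{j\ge0}\frac{2^{-j(\gamma+\gamma')}}{2^{-j}+\delta}. \tag{3}$$
Estimate (2) and Proposition 5 prove (a). For a source supported in $|x|>1$ we may take $\gamma>\frac12$, which proves the final assertion.

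If $\theta(x)+\theta(z)>1$, choose $\gamma+\gamma'>1$. The series in (3) then has a summable majorant independent of $\delta$. Dominated convergence gives locally uniform convergence of $u_\delta$. For $|x|>1$ the definition of $\theta$ gives $\theta(x)\ge1-\frac2\pi\arctan(1/|x|)$. The maximum principle on $|x|\ge a$ completes (b).

For (c), work on $|x|=a$. Choose $\gamma'>\frac12$ smaller than both $1-\theta(z)$ and $\min_{|x|=a}\theta$. Then (3) gives $|u_\delta|\le C\delta^{\gamma+\gamma'-1}$. By (a),
$$|u_\delta|/\sqrt{\mathcal E_\delta}\le\delta^{\gamma-\theta(z)+\gamma'-1/2+o(1)}.$$
This tends to zero if $\gamma$ is close to $\theta(z)$. Apply the maximum principle again. ∎

**Proof of Corollary 2.** Let $u_\delta^p$ be the solution with source $f_p$, and put $M_\delta p=\nabla(u^p_\delta-N_{f_p})(z)$. By (1), $\operatorname{Im}(\bar p\cdot M_\delta p)=-\mathcal E_\delta$. Proposition 5 therefore gives
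$$|M_\delta p|\ge c\,\delta^{2\theta(z)-1+\eta}|p|.$$
The moment solves $(\alpha^{-1}+M_\delta)p=-\nabla u^{\rm pr}_\delta(z)$, where $u^{\rm pr}_\delta$ is the potential of the probe without the particle. By (3) and interior estimates the right side is bounded. This proves unique solvability and the bound on $p$. The change in potential is $u_\delta^p$, which is $O(|p|)$ locally uniformly in $U$ by Theorem 1(b). ∎

## 3. Analytic continuation in the angle

We use toroidal coordinates. For $q\in\mathbb R^2$ put
$$q_0=\sqrt{1+|q|^2},\qquad w=q_0+\cos\zeta,\qquad x(q,\zeta)=(q,\sin\zeta)/w .$$
This is a diffeomorphism from $\mathbb R^2\times(-\pi,\pi)$ onto $\mathbb R^3\setminus\{x_3=0,\ |x|\ge1\}$. Its inverse is $q=2x'/\rho(x)$, $\zeta=\varphi(x)$.

For $\zeta\in\mathbb C$ and $y\in\mathbb R^3$ define
$$D(q,\zeta,y)=w|y|^2-2(q,\sin\zeta)\cdot y+q_0-\cos\zeta .$$
For real $\zeta\in(-\pi,\pi)$ we have $D=w|x(q,\zeta)-y|^2$. For all $\zeta$ we have $\nabla_yD\cdot\nabla_yD=4wD$ and $\Delta_yD=6w$. Hence $D^{-1/2}$ is harmonic in $y$ wherever it is defined.

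Setting $\rho=0$ on $\Gamma$, we can also write
$$D=\Lambda-\rho(y)\cos(\zeta-\varphi(y)),\qquad \Lambda=q_0(1+|y|^2)-2q\cdot y'.$$
Here $\Lambda\ge(q_0-|q|)(1+|y|^2)$. Also $\Lambda\ge\rho(y)$, because $\rho^2=(1+|y|^2)^2-4|y'|^2$ and $q_0^2-|q|^2=1$.

Fix $0<\eta<\pi/4$, and suppose that
$$y\in\Gamma\qquad\text{or}\qquad\operatorname{dist}(\operatorname{Re}\zeta-\varphi(y),2\pi\mathbb Z)\ge\eta. \tag{4}$$
In the second case $\cos(\zeta-\varphi(y))$ lies in
$$\Big\{X+iY:\ X\le\cos\eta\,\sqrt{1+Y^2/\sin^2\eta}\Big\}.$$
This set is star-shaped about $0$ and has positive distance from $[1,\infty)$. So in both cases $\operatorname{dist}(D,(-\infty,0])\ge c(1+|y|^2)$. Under (4), the principal branch therefore satisfies
$$|\partial_q^\beta\partial_y^\nu D^{-1/2}|\le Ce^{C|\operatorname{Im}\zeta|}(1+|y|)^{-1-|\nu|}, \tag{5}$$
for any fixed multi-indices $\beta,\nu$, locally uniformly in $q$.

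**Lemma 6.** In each case below, $\zeta\mapsto w^{-1/2}v(x(q,\zeta))$ extends holomorphically from the interval $\mathcal I$ to $\{\operatorname{Re}\zeta\in\mathcal I\}$. On closed substrips the extension is bounded by $CMe^{C|\operatorname{Im}\zeta|}$, locally uniformly in $q$.

| | Function $v$ | $\mathcal I$ | $M$ |
|---|---|---|---|
| (i) | in $\mathcal H$, harmonic off $\partial\Omega$ | $(0,\pi)$ | $\Vert v\Vert$ |
| (ii) | in $\mathcal H$, harmonic off $S\cup F$ | $(0,\pi/2)$ | $\Vert v\Vert$ |
| (iii) | Poisson integral in $B$ | $(-\pi/2,\pi/2)$ | $\Vert v\Vert_{L^2(S)}$ |
| (iv) | Poisson integral outside $B$ | $(\pi/2,\pi)$ | $\Vert v\Vert_{L^2(S)}$ |

*Proof.* In each case $v(x)=\langle T,|x-\cdot|^{-1}\rangle$ for a distribution $T$ satisfying
$$|\langle T,\psi\rangle|\le CM\sup_\Sigma(|\psi|+|\nabla\psi|).$$
In (i) and (ii), take $T=-\Delta v/4\pi$, with $\Sigma=\partial\Omega$ or $S\cup F$. The bound follows by pairing $\nabla v$ with the gradient of a compactly supported Lipschitz extension of $\psi|_\Sigma$. In (iii) and (iv), take $\Sigma=S$ and use the Poisson formula, which corresponds to
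$$\langle T,\psi\rangle=\mp\frac1{4\pi}\int_Sv\,(2y\cdot\nabla\psi+\psi).$$
The values of $\varphi$ on $\Sigma\setminus\Gamma$ avoid $\mathcal I$. By (5), $\langle T,D(q,\zeta,\cdot)^{-1/2}\rangle$ is the required extension. ∎

After multiplication by $e^{\zeta^2}$ these extensions are bounded on closed substrips. Hadamard's three-lines theorem then applies.

## 4. Decay of modes: proof of Proposition 4

We may assume $v$ is real. Write $v=v_e+v_o$, with $v_e$ even and $v_o$ odd in $x_3$. Both are harmonic in $|x|>1$. By odd reflection, $v_o$ is harmonic in all of $B$.

For a function $\psi$ on $S$, with spherical harmonic components $\psi_\ell$, put
$$I(\psi)=\sum_\ell\ell\,\|\psi_\ell\|_{L^2(S)}^2,\qquad J(\psi)=\sum_\ell(\ell+1)\|\psi_\ell\|^2_{L^2(S)} .$$
These are the Dirichlet energies of its interior and exterior harmonic extensions.

**Step 1: the trace on $S$ is $O(t^{1/2})$.** By parity, the contributions of $B^+$ and $\Omega$ to $(Av,v_e-v_o)$ cancel. Hence
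$$|J(v_e)-J(v_o)|=|(Av,v_e-v_o)|\le t. \tag{6}$$
Let $v_\sharp=\operatorname{sgn}(x_3)v_o$, an even function in $H^1(B)$. Testing $Av$ against the even part of a real $\psi\in\mathcal H$ gives
$$\Big|\int_{|x|>1}\nabla v_e\cdot\nabla\psi+\int_B\nabla v_\sharp\cdot\nabla\psi\Big|\le t\|\psi\|. \tag{7}$$
Let $h$ be the harmonic function in $B$ with the same trace as $v_\sharp$. It is even. Taking $\psi=(v_\sharp-h)\mathbf 1_B$ in (7) yields
$$\|(v_\sharp-h)\mathbf 1_B\|\le t. \tag{8}$$

Let $b$ be the decaying harmonic function in $|x|>1$ with $b_\ell=-\frac{\ell}{\ell+1}h_\ell$. Take for $\psi$ in (7) the two-sided harmonic extension of $(v_e-b)|_S$. The left side equals $J(v_e-b)$, and $\|\psi\|^2\le2J(v_e-b)$. Thus
$$J(v_e-b)\le2t^2. \tag{9}$$

By Dirichlet's principle and $\ell\ge\ell^2/(\ell+1)$,
$$I(v_o)=\int_B|\nabla v_\sharp|^2\ge I(h)\ge J(b).$$
Now (6), (9) and $J(v_e)\le1$ give
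$$\|v_o\|_{L^2(S)}^2=J(v_o)-I(v_o)\le J(v_o)-J(b)\le Ct .$$
Also $\|b\|_{L^2(S)}\le\|h\|_{L^2(S)}=\|v_o\|_{L^2(S)}$. Using (9) once more,
$$\|v\|_{L^2(S)}+\|v_o\|_{L^2(S)}+\|h\|_{L^2(S)}\le Ct^{1/2}. \tag{10}$$

**Step 2: $B^+$ and the open upper hemisphere.** By Lemma 6(i), (iv) and (10), the continuation of $v$ is $O(1)$ on $\operatorname{Re}\zeta=\eta$ and $O(t^{1/2})$ on $\operatorname{Re}\zeta=\pi/2+\eta$, up to the factor $e^{C|\operatorname{Im}\zeta|}$. The three-lines theorem gives
$$|v(x)|\le Ct^{(\varphi(x)-\eta)/\pi}\qquad\text{for }\eta\le\varphi(x)\le\pi/2+\eta, \tag{11}$$
locally uniformly.

**Step 3: a better bound for $v_o$ and $h$ in $B$.** The function $v_o-h$ is harmonic in $B$ and equals $v_\sharp-h$ in $B^+$. By (8) and Lemma 6(ii), its continuation is $O(t)$ on $\operatorname{Re}\zeta=\eta$. By (10) and Lemma 6(iii), it is $O(t^{1/2})$ on $\operatorname{Re}\zeta=\eta-\pi/2$.

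Between these lines the three-lines theorem gives the exponent $1-(\eta-\varphi)/\pi$. For $\eta\le\varphi<\pi/2$ we already have the exponent $1$. Since $v_o$ and $-h$ are the odd and even parts of $v_o-h$, for every $\eta>0$ we obtain
$$|v_o(x)|+|h(x)|\le Ct^{1-\theta(x)-\eta}\quad\text{locally uniformly in }B. \tag{12}$$

**Step 4: the exterior of $B$.** For $|x|>1$ put $x^*=x/|x|^2$. Expansion in spherical harmonics gives
$$v_o(x)=\frac{v_o(x^*)}{|x|},\qquad b(x)=\frac1{|x|}\Big(\int_0^1h(sx^*)\,ds-h(x^*)\Big).$$
From the definition of $\theta$,
$$\theta(sx^*)\le\theta(x^*)=1-\theta(x)\qquad(0\le s\le1).$$
So (12) bounds $v_o(x)$ and $b(x)$ by $Ct^{\theta(x)-\eta}$, locally uniformly in $|x|>1$. By (9), $v_e-b=O(t)$ locally uniformly there. Together with (11), this covers a neighbourhood of every point of $\mathbb R^3\setminus\overline\Omega$. ∎

## 5. Quasimodes: proof of Proposition 5

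Write $z=x(q_z,\varphi_z)$. We may assume $\eta$ is small. Put $k=\pi^{-1}\log(1/\delta)$. For a multi-index $\beta$ chosen in Step 2, define on $y_3\ge0$
$$W(y)=\int_{\operatorname{Re}\zeta=-\eta}e^{\zeta^2-k(\zeta+\eta)}\,\partial_q^\beta\big[D(q,\zeta,y)^{-1/2}\big]_{q=q_z}\,d\zeta .$$
By (5), $W$ is harmonic in the upper half-space, smooth up to its boundary, and
$$|\partial^\nu W(y)|\le C(1+|y|)^{-1-|\nu|}.$$
If $y_3=0$ and $|y|>1$, then $\varphi(y)=\pi$, and we may shift the contour to $\operatorname{Re}\zeta=\pi-\eta$. Therefore
$$|\partial^\nu W(y)|\le C\delta\,|y|^{-1-|\nu|}\qquad(y_3=0,\ |y|\ge1). \tag{13}$$

**Step 1: $W$ extends to $v\in\mathcal H$ with $\|v\|\le C$ and $\|Av\|\le C\delta$.** In the lower half-space define the harmonic functions
$$W^-(x)=W(x',-x_3),\qquad G=2x\cdot\nabla W^-,\qquad G^*(x)=|x|^{-1}G(x^*).$$
Set
$$v_1=\begin{cases}W,&x_3>0,\\ W^-+G,&x_3<0,\ |x|>1,\\ W^-+G^*,&x\in\Omega.\end{cases}$$
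In $\Omega$ we have $|G^*|+|x||\nabla G^*|\le C$. On $F\setminus\{0\}$ the same quantity is at most $C\delta$, by (13). In particular the piecewise gradient of $v_1$ is bounded in $L^2$.

On the lower hemisphere, $G^*=G$ and $\partial_rG+\partial_rG^*=-G$. So $v_1$ is continuous there, and its two radial derivatives add up to $2\partial_rW^--G=0$. These are exactly the transmission conditions for permittivity $-1$.

On $F$, the derivatives $\partial_3W$ and $\partial_3W^-$ cancel. Integrating by parts on the three pieces, we find for $\psi\in C_c^\infty(\mathbb R^3)$
$$\Big|\int\varepsilon_0\nabla v_1\cdot\nabla\psi\Big|\le C\delta\int_{\mathbb R^2}\frac{|\psi(x',0)|}{|x'|(1+|x'|)}\,dx'\le C\delta\|\psi\|.$$
Here $\varepsilon_0$ is $\varepsilon_\delta$ at $\delta=0$. The last inequality uses the trace embedding $\mathcal H\to L^4(\mathbb R^2)$, since the weight lies in $L^{4/3}(\mathbb R^2)$.

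It remains to remove the jump $j(x')=v_1(x',0^-)-v_1(x',0^+)$. It equals $G^*$ on $F$ and $G$ outside $F$. It is locally Lipschitz off the origin, and
$$|j|+|x'||\nabla j|\le C\delta/(1+|x'|).$$
In the lower half-space subtract $j(x')(1-|x_3|/|x'|)_+$ from $v_1$. The gradient of this correction has $L^2$ norm $O(\delta)$. The result is the required $v$.

Testing the equation for $u_\delta$ against $v$ now gives
$$|\langle f,W\rangle|=\Big|\int\varepsilon_\delta\nabla u_\delta\cdot\nabla v\Big|\le C\delta\|u_\delta\|. \tag{14}$$

**Step 2: the pairing with the source.** We have
$$\langle f,W\rangle=\int_{\operatorname{Re}\zeta=-\eta}e^{\zeta^2-k(\zeta+\eta)}\Psi(\zeta)\,d\zeta,\qquad \Psi(\zeta)=\big\langle f,\partial_q^\beta D^{-1/2}\big\rangle\big|_{q=q_z}.$$
In the strip $\varphi_z-2\pi<\operatorname{Re}\zeta<\varphi_z$,
$$D(q_z,\zeta,z)^{1/2}=\sqrt{2\rho(z)}\,\sin\frac{\varphi_z-\zeta}2 .$$
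Thus $\Psi$ is a trigonometric polynomial divided by a power of this sine. It is meromorphic, its poles lie in $\varphi_z+2\pi\mathbb Z$, and it grows at most exponentially in $\operatorname{Im}\zeta$.

We choose $\beta$ so that $\varphi_z$ is a pole. For real $\zeta$ just below $\varphi_z$,
$$\Psi(\zeta)=4\pi\,\partial_q^\beta\big[w^{-1/2}N_f(x(q,\zeta))\big]_{q=q_z},$$
where $f$ is the unmollified multipole. Let $\Phi(x-z)$ be the most singular homogeneous term of $N_f$, of degree $-n$. Let $b_1,b_2,b_3$ be the basis $\partial_{q_1}x,\partial_{q_2}x,\partial_\zeta x$ at $z$. By the chain rule, as $s\downarrow0$,
$$\Psi(\varphi_z-s)=4\pi w^{-1/2}s^{-n-|\beta|}(L_\beta+o(1)),\qquad L_\beta=(b_1\cdot\nabla)^{\beta_1}(b_2\cdot\nabla)^{\beta_2}\Phi(-b_3).$$
Some $L_\beta$ is nonzero. Otherwise $\Phi$ would vanish on a piece of a plane missing the origin, and then everywhere, by homogeneity and analyticity. Fix such a $\beta$.

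Shift the contour to $\operatorname{Re}\zeta=\varphi_z+\pi$. The residue theorem gives
$$\langle f,W\rangle=e^{-k(\varphi_z+\eta)}\big(\Pi(k)+O(e^{-k\pi})\big),$$
where $\Pi$ is a polynomial whose leading coefficient is a nonzero multiple of $L_\beta$. So for small $\delta$,
$$|\langle f,W\rangle|\ge c\,\delta^{\theta(z)+\eta/\pi}. \tag{15}$$

For the dipole $f_p$ we have $4\pi\nabla\Phi(y)=|y|^{-3}(1-3\hat y\hat y^{T})p$, where $\hat y=y/|y|$. This matrix is invertible. With Euler's identity it follows that $\max_{|\beta|\le1}|L_\beta|\ge c|p|$. The other coefficients of $\Pi$ and the remainder are linear in $p$. So (15), with the best of these three choices of $\beta$, is uniform for $|p|=1$.

**Step 3: conclusion.** The real part of the energy identity gives $\|u_\delta\|^2\le2\mathcal E_\delta/\delta+C\|u_\delta\|$. Hence $\delta\|u_\delta\|^2\le4\mathcal E_\delta+C\delta$. By (14) and (15), the left side is at least $c\,\delta^{2\theta(z)-1+2\eta/\pi}$. This proves the proposition. ∎

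## 6. Maxwell's equations: proof of Theorem 3

### 6.1 Reduction and a test-field inequality

The fields $Q=E\pm iH$ satisfy the decoupled equations
$$(\operatorname{curl}-\kappa\varepsilon_\delta)Q=j,\qquad \kappa=\pm\omega,\quad j=\pm ip\,\delta_z .$$
It suffices to prove both estimates for each $Q$. *Outgoing* means that the Cartesian components satisfy the Sommerfeld condition.

We replace Dirac masses by radial bumps of small support, normalized to reproduce the point values of solutions of $\Delta+\omega^2$. By the mean value property, this changes no field outside the bumps.

The outgoing inverse of $\operatorname{curl}-\kappa$ is
$$\mathcal G\psi=(\operatorname{curl}+\kappa+\kappa^{-1}\nabla\operatorname{div})\Big(\frac{e^{i\omega|x|}}{4\pi|x|}*\psi\Big).$$
It maps $L^2_{\rm comp}$ continuously to $L^2_{\rm loc}$, and it is symmetric for the bilinear pairing. It is the limit as $s\downarrow0$ of the resolvents $(\operatorname{curl}-\kappa(1+is))^{-1}$ of the self-adjoint operator curl. Hence
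$$\kappa\operatorname{Im}\int\mathcal G\psi\cdot\bar\psi\ge0. \tag{16}$$

Put $\tau=\kappa(-2+i\delta)$ and $\psi=\tau\mathbf 1_\Omega Q$. The problem is equivalent to $(\tau^{-1}-\mathcal G)\psi=\mathcal Gj$ in $L^2(\Omega)$. Since $\kappa\operatorname{Im}\tau^{-1}<0$, (16) and the Lax–Milgram lemma give existence and uniqueness.

Write $Q=\mathcal Gj+Q^s$ with $Q^s=\mathcal G\psi$, and put $Y=\|Q\|_{L^2(\Omega)}$. Then $\|Q\|_{L^2(B)}\le C(1+Y)$, and $|Q^s|\le CY$ on compact sets disjoint from $\overline\Omega$. Applying (16) to $j+\psi$ gives
$$\delta Y^2\le C(1+|Q^s(z)|). \tag{17}$$

Let $\mathsf R=\operatorname{diag}(1,1,-1)$ and $V^{\mathsf R}(x)=\mathsf RV(\mathsf Rx)$. Then $\operatorname{curl}(V^{\mathsf R})=-(\operatorname{curl}V)^{\mathsf R}$. Suppose $V$ is smooth and outgoing on $\mathbb R^3\setminus\Omega$, and
$$x\times(V-V^{\mathsf R})=0\ \text{ on }S,\qquad(\operatorname{curl}-\kappa)V=j_1+j_2,$$
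with $j_1$ compactly supported in $|x|>1$ and $j_2$ supported in $\overline{B^+}$.

Extend $V$ to $\Omega$ by $V^{\mathsf R}$. The extension has no tangential jump across $\partial\Omega$. In $\Omega$, applying $\operatorname{curl}-\kappa\varepsilon_\delta$ to it gives $-j_2^{\mathsf R}-i\kappa\delta V^{\mathsf R}$. Reciprocity, which follows from the symmetry of $\mathcal G$, yields
$$\Big|\int j\cdot V-\int j_1\cdot Q\Big|\le C\big(\|j_2\|_{L^2}+\delta\|V\|_{L^2(B^+)}\big)(1+Y). \tag{18}$$

We use the following standard facts on vector spherical waves [8, Chapters 2 and 6]. Let $y=x-c$, $r=|y|$, and let $Z_n$ be a spherical harmonic of degree $n\ge1$. The outgoing waves of degree $n$ centred at $c$ are spanned by the fields
$$M=H_n(r)\nabla_SZ_n\times\hat y,\qquad
\operatorname{curl}M=\frac{n(n+1)}rH_nZ_n\,\hat y+\frac{(rH_n)'}r\nabla_SZ_n. \tag{19}$$
Here $H_n$ is a multiple of the spherical Hankel function $h_n^{(1)}(\omega r)$. We normalize it so that, locally uniformly in $r>0$,
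$$H_n=r^{-n-1}(1+O(1/n)),\qquad(rH_n)'=-nr^{-n-1}(1+O(1/n)). \tag{20}$$
An outgoing Maxwell field outside a ball centred at $c$ has a unique expansion in these waves. Fields regular in a ball have the analogous expansion with spherical Bessel functions.

### 6.2 Blow-up

This part uses only the flat face. Put
$$L=1-|z'|,\qquad h=L/3,\qquad c=(z',-h),\qquad r_z=|z-c|\le 7L/12.$$
Since $49/144<\sqrt{10}/9$, we can choose $d$ with
$$r_z^2<hd,\qquad d<d_1:=\sqrt{L^2+h^2}.$$
Note that $h<r_z<d$, and that $\{x_3\ge0,\ |x-c|<d_1\}\subset B$.

Let $W_n=M+\kappa^{-1}\operatorname{curl}M$, so that $\operatorname{curl}W_n=\kappa W_n$. With $P_n$ the Legendre polynomial, choose
$$Z_n=P_n(\hat y_3)\ \text{ if }p_3\ne0,\qquad Z_n=(\bar p\cdot\hat y)\,P_n'(\hat y_3)/P_n'(1)\ \text{ if }p_3=0.$$
At $x=z$ we have $\hat y=e_3$. There $(Z_n,\nabla_SZ_n)$ equals $(1,0)$ in the first case and $(0,\bar p)$ in the second. By (19) and (20), for large $n$,
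$$|p\cdot W_n(z)|\ge r_z^{-n},\qquad |W_n(x)|\le Cn^3|x-c|^{-n}\ \text{ on }B^+.$$

Let $\chi$ be a cutoff equal to $1$ on $|x-c|\le d$ and supported in $|x-c|<d_1$. Apply (18) with $V=\chi W_n$ in $B^+$ and $V=0$ outside $B$. This gives
$$r_z^{-n}\le Cn^3(d^{-n}+\delta h^{-n})(1+Y).$$
Take the least $n$ with $(h/d)^n\le\delta$. Then
$$\delta(1+Y)^2\ge C^{-1}n^{-6}(hd/r_z^2)^n.$$
Since $n$ is comparable to $\log(1/\delta)$, we get $\delta Y^2\ge\delta^{-\sigma}$ for some $\sigma>0$ and all small $\delta$.

### 6.3 Localization

**Lemma 7.** Let $R>\max(32,2/z_3)$ and $\epsilon_R=\log_2(1+8/R)$. Then
$$X_R:=\sup_{R\le|x|\le2R}|Q^s(x)|\le C_R(1+\delta^{1-\epsilon_R}Y).$$

*Proof.* Let $j_1$ be a unit vector times a bump at $x_0$, where $R\le|x_0|\le2R$. Put $V^i=\mathcal Gj_1$. All bounds below are uniform in $x_0$ and in the unit vector.

On $|x|\le3R/4$, the field $E^i=(V^i-(V^i)^{\mathsf R})/2$ is a bounded electric field of the free Maxwell system. Let $E^s$ be the field it scatters from the perfectly conducting unit ball, so that $x\times(E^i+E^s)=0$ on $S$. By uniqueness, $(E^s)^{\mathsf R}=-E^s$. Set $V^s=E^s+\kappa^{-1}\operatorname{curl}E^s$. Then
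$$\operatorname{curl}V^s=\kappa V^s,\qquad V^s-(V^s)^{\mathsf R}=2E^s.$$
Hence $V^i+V^s$ satisfies the boundary condition required in (18).

The degree-$n$ term of $E^i$ is $O(n^C(4/(3R))^n)$ on $S$. The degree-$n$ term of $E^s$ has the opposite tangential trace. By (19) and (20), it is $O(n^C(4/(3R|x|))^n)$ locally uniformly in $x\ne0$. Thus $V^s$ continues as a solution to $|x|>4/(3R)$.

Now expand $V^s=\sum V_n$ in outgoing waves centred at $c=-e_3/4$. Curl preserves the degree, so $\operatorname{curl}V_n=\kappa V_n$. The field $V^s$ is bounded on the sphere $|x-c|=\frac14+\frac3{2R}$. With $r_0=\frac14+\frac2R$, formulas (19) and (20) give
$$|V_n(x)|\le C(r_0/|x-c|)^n\qquad\text{for }\tfrac14\le|x-c|\le2 .$$

Let $N=\lceil\log_2(1/\delta)\rceil$ and $T_N=\sum_{n\le N}V_n$. On $\overline{B^+}$ we have $|x-c|\ge\max(|x|,\frac14+x_3)$. Consequently:

- $|T_N|\le C(4r_0)^N\le C\delta^{-\epsilon_R}$ on $B^+$;
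- $|T_N|\le C$ near $z$, because $\frac14+z_3>r_0$;
- $|V^s-T_N|\le C2^{-N}\le C\delta$ on $B^+\cap\{|x|\ge\frac34\}$.

Let $\chi$ be a cutoff that vanishes for $|x|\le\frac34$ and equals $1$ near $S$. Define
$$V=V^i+V^s\ \text{ outside }B,\qquad V=V^i+T_N+\chi(V^s-T_N)\ \text{ in }B^+.$$
Then $j_2=\nabla\chi\times(V^s-T_N)=O(\delta)$. Also $\|V\|_{L^2(B^+)}\le C\delta^{-\epsilon_R}$ and $\int j\cdot V=O(1)$. Inequality (18) now bounds each component of $Q(x_0)$, and hence of $Q^s(x_0)$, as claimed. ∎

Fix an admissible radius $R_0$, and note that $\epsilon_{R_0}<\frac12$. The components of $Q^s$ solve the Helmholtz equation in the connected set $\mathbb R^3\setminus\overline\Omega$, and are $O(Y)$ on its compact subsets. Interior propagation of smallness, that is, the three-spheres inequality along a chain of balls [1], gives $\gamma\in(0,1)$ such that
$$|Q^s(z)|\le CY^{1-\gamma}X_{R_0}^\gamma .$$
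With (17) and Lemma 7 this yields
$$\delta Y^2\le C(1+Y^{1-\gamma}+\delta^{\gamma/2}Y).$$
Since $\frac12\le\frac1{1+\gamma}\le1-\frac\gamma2$, it follows that $Y\le C\delta^{\gamma/2-1}$.

Finally choose $R\ge R_0$ with $\epsilon_R\le\gamma/2$. Lemma 7 gives $X_R\le C$. Interior estimates bound the Cauchy data of $Q^s$ on $|x|=3R/2$. The exterior Green formula then gives $|Q^s(x)|\le C/|x|$ for $|x|\ge2R$. The same bound holds for $\mathcal Gj$, which does not depend on $\delta$. This proves Theorem 3. ∎
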